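# Realization on the bidisk from a single quadrant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every rational matrix function that is holomorphic on the bidisk and isometric on the torus has a finite isometric transfer function realization. This theorem is due to Kummert for square matrices and to Knese in general. We give a short, self-contained proof. One subspace of $L^2(\mathbb T^2)$ is decomposed in two ways, and the realization is the matrix expressing one orthonormal family in terms of another. The proof uses no Fejér–Riesz factorization, positive kernels, dilation theory or one-variable realization theorem.

## 1. Introduction

Let $\mathbb D$ be the open unit disk and $\mathbb T$ the unit circle.

**Theorem 1** (Kummert [Ku] for $M=N$; Knese [Kn2, Theorem 1.1]). *Let $S=Q/p$, where $Q\in\mathbb C^{M\times N}[z_1,z_2]$ and $p\in\mathbb C[z_1,z_2]$ has no zeros in $\mathbb D^2$. Suppose that $S^*S=I_N$ on $\mathbb T^2$ away from the zeros of $p$. Then there are integers $r_1,r_2\ge0$, with sum $r$, and an isometric $(M+r)\times(N+r)$ matrix $U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ such that, on $\mathbb D^2$,*

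$$
S(z)=A+B\Delta(z)\bigl(I-D\Delta(z)\bigr)^{-1}C,\qquad 
\Delta(z)=\begin{pmatrix}z_1I_{r_1}&0\\0&z_2I_{r_2}\end{pmatrix}. \tag{1}
$$

We call $U$ a *realization* of $S$ of size $(r_1,r_2)$. The function $S$ may be rectangular, and $p$ may vanish on $\mathbb T^2$.

### Earlier proofs

There are three main approaches in the matrix case.

1. **Factorization.** Kummert's proof [Ku] was simplified and extended by Knese [Kn2]. It realizes the slices $S(\cdot,z_2)$, makes these realizations analytic in $z_2$, and applies the one-variable realization theorem again. The middle step needs the matrix Fejér–Riesz theorem with an analytic right inverse, including the case of identically zero determinant. Recent work such as [BPWW] starts from the results of these two papers.

2. **Dilation and duality.** Agler [Ag] used Andô's inequality [An] and a Hahn–Banach argument to obtain positive kernels $k_j$ with
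$$I-S(w)^*S(z)=\sum_j(1-\bar w_jz_j)k_j(w,z).$$
An argument of Cole and Wermer [CW] shows that these kernels have finite rank; see [Kn2, §7] for the rectangular case. A "lurking isometry" argument then produces $U$.

3. **Invariant subspaces.** Ball, Sadosky and Vinnikov [BSV] obtained realizations from the geometry of scattering systems. Bickel [B] and Bickel–Knese [BK1] made this elementary for scalar and square inner functions; see also [BK2]. They split $H^2\ominus SH^2$ into a $z_1$-invariant and a $z_2$-invariant subspace, pass to reproducing kernels, and prove finite rank. The realization again comes from a lurking isometry. For $M>N$ their kernels need not have finite rank, so a further reduction is required.

For scalar functions there are also proofs by orthogonal polynomials [GW, Kn1]. The simplest earlier proofs I know are that of [Kn2] for the full theorem and that of [B, BK1] for the square case.

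### What is new

The contribution is the proof, which lies entirely in Section 2. It uses only the maximum principle, Fourier series and orthogonal complements. It belongs to the third family above, and it makes three simplifications.

- We replace the splitting of $H^2\ominus SH^2$ by a single space $W$, spanned by the columns of $z^\alpha I$ and $z^\alpha S$ for $\alpha$ in the second quadrant. Its two invariance properties are immediate from the definition.
- Shifting $W$ in the two possible orders gives the realization directly. There is no kernel to construct or factor, and no isometry to extend.
- Finite dimensionality follows by comparing Fourier supports in $Q=pS$. The rectangular case requires only that we remove the null space of $Q^*$.

Two ideas are borrowed. Reading a realization from two orthogonal decompositions of one space comes from scattering theory, as in [BSV]. Shifting in two orders is the device behind the Berger–Coburn–Lebow model for commuting isometries [BCL]. In addition, when $M=N$ the spaces $E_1,E_2$ below coincide with the canonical wandering subspaces of [BSV, B, BK1]. No result of these papers is used.

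Section 3 is not needed for Theorem 1. It shows that the same construction also gives Kummert's minimality theorem and Agler's theorem.

## 2. Proof of Theorem 1

We work in $L^2(\mathbb T^2;\mathbb C^M)$ with normalized Lebesgue measure. Multiplication by $z_1$ or $z_2$ is unitary on this space. The symbol $\oplus$ always denotes an orthogonal sum, and $\mathbb Z^2$ is ordered coordinatewise. A nonzero polynomial is nonzero almost everywhere on $\mathbb T^2$, so $S^*S=I$ almost everywhere.

### Step 1. Orthogonality

For $\alpha\in\mathbb Z^2$ put

$$X_\alpha=z^\alpha S\,\mathbb C^N,\qquad Y_\alpha=z^\alpha\,\mathbb C^M .$$

Then

$$
X_\alpha\perp X_\beta\ \text{ and }\ Y_\alpha\perp Y_\beta\ \text{ if }\alpha\ne\beta,
\qquad X_\alpha\perp Y_\beta\ \text{ unless }\alpha\le\beta. \tag{2}
$$

The first two relations follow from $S^*S=I$ and the orthogonality of monomials.

For the third, fix $\tau\in\mathbb T^2$. The rational function $\lambda\mapsto S(\lambda\tau)$ has no poles in $\mathbb D$ and has norm $1$ at all but finitely many points of $\mathbb T$. It therefore has no poles on $\mathbb T$, and by the maximum principle its norm is at most $1$ in $\mathbb D$. Thus $S(\rho\tau)\to S(\tau)$ boundedly and almost everywhere as $\rho\uparrow1$. Hence the Fourier series of $S$ is its Taylor series, which gives the third relation.

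### Step 2. One space, decomposed in two ways

Define

$$
W=\overline{\operatorname{span}}\,\{X_{m,n},\,Y_{m,n}: m<0\le n\},\qquad
Y_{\rm row}=\bigoplus_{m<0}Y_{m,0},\qquad 
X_{\rm col}=\bigoplus_{n\ge0}X_{0,n}.
$$

The spaces $z_2W$ and $Y_{\rm row}$ lie in $W$, and they are orthogonal by (2). Likewise $W$ and $X_{\rm col}$ lie in $z_1W$ and are orthogonal. So we may define $E_1$ and $E_2$ by

$$
W=z_2W\oplus Y_{\rm row}\oplus E_1,\qquad 
z_1W=W\oplus X_{\rm col}\oplus E_2. \tag{3}
$$

Substituting the first equation into the second gives

$$z_1W=z_2W\oplus Y_{\rm row}\oplus X_{\rm col}\oplus E_1\oplus E_2 .$$

Substituting $z_2$ times the second into $z_1$ times the first gives

$$z_1W=z_2W\oplus z_1Y_{\rm row}\oplus z_2X_{\rm col}\oplus z_1E_1\oplus z_2E_2 .$$

Now $X_{\rm col}=X_0\oplus z_2X_{\rm col}$ and $z_1Y_{\rm row}=Y_0\oplus Y_{\rm row}$. Both decompositions therefore contain the summand $V=z_2W\oplus Y_{\rm row}\oplus z_2X_{\rm col}$. Removing it leaves

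$$
\boxed{\,K:=z_1W\ominus V=X_0\oplus E_1\oplus E_2=Y_0\oplus z_1E_1\oplus z_2E_2.\,} \tag{4}
$$

Moreover,

$$
K\perp X_\alpha\ \text{ unless }\alpha\le0,\qquad K\perp Y_\alpha\ \text{ unless }\alpha\ge0. \tag{5}
$$

Indeed, by (2), the spaces $X_{m,n}$ with $m>0$ and $Y_{m,n}$ with $n<0$ are orthogonal to $z_1W$. The remaining spaces in question are $X_{m,n}$ with $m\le0<n$ and $Y_{m,n}$ with $m<0\le n$, and these lie in $V$.

### Step 3. Finite dimension

Let $d=(d_1,d_2)$ bound the bidegrees of $p$ and $Q$. For $\xi\in\mathbb C^N$, the function

$$z^\alpha Q\xi=z^\alpha pS\xi$$

lies in the span of the $Y_\beta$ with $\beta\le\alpha+d$. It also lies in the span of the $X_\beta$ with $\beta\ge\alpha$. By (5), it is orthogonal to $K$ unless $-d\le\alpha\le0$. In other words, for $f\in K$ the Fourier coefficients of $Q^*f$ vanish outside this finite box. Hence the closed subspace

$$Z=\{f\in K: Q^*f=0\ \text{a.e.}\}$$

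has finite codimension in $K$. (If $M=N$, then $Q$ is invertible almost everywhere and $Z=\{0\}$.)

Let $f\in Z$. Then $S^*f=0$, so $f$ is orthogonal to every $X_\alpha$. By (5), it is also orthogonal to $Y_{m,n}$ for $m<0$. Thus $f$ is orthogonal to $X_0$ and to $W\supset E_1$. By (4), $f\in E_2$, and hence $z_2f\in K$. Since $Q^*(z_2f)=0$, we have shown that

$$z_2Z\subset Z\subset E_2 .$$

Put $E_2'=E_2\ominus Z$. Then (4) gives

$$
X_0\oplus E_1\oplus E_2'=K\ominus Z\ \subset\ K\ominus z_2Z=Y_0\oplus z_1E_1\oplus z_2E_2'. \tag{6}
$$

Since $K\ominus Z$ is finite dimensional, $r_1=\dim E_1$ and $r_2=\dim E_2'$ are finite.

### Step 4. Reading off the realization

Let $F=[\,F_1\ \ F_2\,]$, where the columns of $F_1$ and $F_2$ are orthonormal bases of $E_1$ and $E_2'$. The columns of $[\,S\ \ F\,]$ are an orthonormal basis of the left side of (6). The columns of $[\,I_M\ \ F\Delta\,]$ are an orthonormal basis of the right side. Expanding the first basis in the second gives a constant isometric matrix $U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ with

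$$
[\,S\ \ F\,]=[\,I_M\ \ F\Delta\,]\,U,\qquad\text{that is,}\qquad 
S=A+F\Delta C,\quad F=B+F\Delta D. \tag{7}
$$

By (5), the Fourier series of $F$ is a power series. Its coefficients are square summable, so it converges in $\mathbb D^2$. Comparing coefficients shows that (7) holds there too.

In $\mathbb D^2$ we have $\|\Delta D\|<1$. Hence $F=B(I-\Delta D)^{-1}$, and

$$S=A+B(I-\Delta D)^{-1}\Delta C=A+B\Delta(I-D\Delta)^{-1}C. \qquad\blacksquare$$

## 3. Further consequences of the construction

### 3.1. Minimality in the square case

When $M=N$, the matrix $U$ is unitary and $E_2'=E_2$. We show that its size is optimal in both variables at once.

For $t\in\mathbb T$, let $S(\cdot,t)$ be the limit of $S(\cdot,\zeta)$ as $\zeta\to t$ in $\mathbb D$. Let $\delta_1(t)$ be the least $s$ for which $S(\cdot,t)$ has a unitary realization with $\Delta(\lambda)=\lambda I_s$. The proof below shows that the limit and such a realization exist. Define $\delta_2(t)$ in the same way from $S(t,\cdot)$.

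**Theorem 2** (Kummert; see [Kn2, Theorem 1.4]). *If $M=N$, the realization of Section 2 satisfies $r_j=\max_{t\in\mathbb T}\delta_j(t)$ for $j=1,2$. Every unitary realization of $S$ of size $(s_1,s_2)$ has $s_1\ge r_1$ and $s_2\ge r_2$.*

*Proof.* Both assertions follow from (a) and (b) below.

**(a)** *If $S$ has a unitary realization $T$ of size $(s_1,s_2)$, then $\delta_j(t)\le s_j$ for every $t\in\mathbb T$.*

By symmetry, take $j=1$. Write $T=(T_{ik})$ in blocks on $\mathbb C^{N+s_1}\oplus\mathbb C^{s_2}$, and put

$$T_\zeta=T_{11}+\zeta T_{12}(I-\zeta T_{22})^{-1}T_{21}.$$

Block elimination shows that $T_\zeta$ realizes $S(\cdot,\zeta)$ for $\zeta\in\mathbb D$. If $y=(I-\zeta T_{22})^{-1}T_{21}x$, then $T(x,\zeta y)=(T_\zeta x,y)$. Taking norms shows that $T_\zeta$ is unitary for all but finitely many $\zeta\in\mathbb T$. Being rational, it extends continuously to all of $\mathbb T$, with unitary values there. Letting $\zeta\to t$ proves (a).

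**(b)** *For almost every $t\in\mathbb T$ we have $\delta_j(t)\ge r_j$.*

By (3), $z_2^kE_1\subset z_2W\perp E_1$ for $k\ge1$. So the integrable Hermitian matrix function

$$t\mapsto\int_{\mathbb T}F_1(\lambda,t)^*F_1(\lambda,t)\,\frac{|d\lambda|}{2\pi}$$

has the same Fourier coefficients as the constant $I_{r_1}$. Hence the columns of $F_1(\cdot,t)$ are linearly independent for almost every $t$. By (7), $F$ agrees almost everywhere on $\mathbb T^2$ with the rational function $B(I-\Delta D)^{-1}$. Thus, for almost every $t$, the polynomial $\det(I-\Delta(\cdot,t)D)$ is nonzero and the columns of $F_1(\cdot,t)$ are linearly independent rational functions. Fix such a $t$.

Equation (7) and $UU^*=I$ give

$$I-S(z)S(w)^*=\sum_{j=1}^2(1-z_j\bar w_j)F_j(z)F_j(w)^* .$$

The same computation applies to a unitary realization of $S(\cdot,t)$ of size $\delta_1(t)$. It gives a matrix function $G$ with $\delta_1(t)$ columns such that

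$$I-S(\lambda,t)S(\mu,t)^*=(1-\lambda\bar\mu)G(\lambda)G(\mu)^*.$$

Let $z_2=w_2\to t$ in the first identity and compare. We obtain

$$F_1(\lambda,t)F_1(\mu,t)^*=G(\lambda)G(\mu)^*$$

for all $\lambda,\mu\in\mathbb D$ outside a finite set. By linear independence, the ranges of the matrices $F_1(\mu,t)^*$ span $\mathbb C^{r_1}$. So every column of $F_1(\cdot,t)$ is a constant linear combination of the columns of $G$, and $r_1\le\delta_1(t)$.

For $j=2$, use $z_1^{-k}E_2\subset W\perp E_2$ for $k\ge1$ and argue in the same way. $\blacksquare$

**Remark.** Knese [Kn2, §8] asks whether, for $M>N$, his construction attains the generic slice sizes in both variables. In general no realization does. Take

$$S=\tfrac12(1,\ z_1,\ z_2,\ z_1z_2)^{\mathsf T}.$$

Each slice has the form $(a+\lambda b)/\sqrt2$ with $a,b$ orthonormal. It has the isometric realization $\begin{pmatrix}a/\sqrt2&b\\1/\sqrt2&0\end{pmatrix}$ of size $1$. But the values of $S$ span $\mathbb C^4$, and by (1) they lie in the range of $[\,A\ \ B\,]$. Hence $r_1+r_2\ge3$.

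### 3.2. Agler's theorem

Step 2 used only the relations (2). It therefore applies to every contractive holomorphic function, with no approximation argument. We use the standard scattering model, as in [BSV].

**Theorem 3** (Agler [Ag]). *Let $S:\mathbb D^2\to\mathbb C^{M\times N}$ be holomorphic with $\|S\|\le1$. Then there are a Hilbert space $E=E_1\oplus E_2$ and a unitary $U:\mathbb C^N\oplus E\to\mathbb C^M\oplus E$ for which (1) holds with $\Delta(z)=z_1I_{E_1}\oplus z_2I_{E_2}$.*

*Proof.* The Taylor series of $S$ is the Fourier series of a function on $\mathbb T^2$ that is contractive almost everywhere. We also call this function $S$. In $L^2(\mathbb T^2;\mathbb C^{M+N})$ put

$$X_\alpha=z^\alpha\begin{pmatrix}S\\(I-S^*S)^{1/2}\end{pmatrix}\mathbb C^N,\qquad 
Y_\alpha=z^\alpha\begin{pmatrix}I_M\\0\end{pmatrix}\mathbb C^M .$$

These spaces satisfy (2), so Step 2 gives (4) and (5). The two decompositions in (4) identify $K$ unitarily with $\mathbb C^N\oplus E$ and with $\mathbb C^M\oplus E$. Let $U$ be the resulting unitary from the first space to the second.

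By (5), the first $M$ components of each $f\in E$ are power series with square summable coefficients. Let $F(z)f\in\mathbb C^M$ be their value at $z\in\mathbb D^2$. Then (7) holds on $\mathbb D^2$ by the definition of $U$, and (1) follows as in Step 4. $\blacksquare$
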